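\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{Supp}

\begin{document}

\title[Duals of AG codes in towers of surfaces]{Duals of
Algebraic-Geometric Codes in Towers of Surfaces with Picard Number Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
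Over every finite field of square order, we construct a tower of smooth
projective surfaces with many rational points and geometric Picard number
$2$ at every level. Apart from the fibres of two fibrations, every curve on
these surfaces has degree at least a constant times the degree of the
surface. For $q\geq 49$, we deduce that duals of functional codes on them
are asymptotically good for \emph{every} choice of sufficiently many
evaluation points which does not overload a fibre. The bound on their minimum distance is essentially
Couvreur's bound for an elliptic quadric, multiplied by the degree of a
cover. For large $q$ and random evaluation points, the duals reach half the
Singleton bound at every rate.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a surface over $\F_q$, let $G$ be a divisor on $S$ and let
$\Delta$ be a set of rational points. Evaluating the sections of $G$ on
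$\Delta$ gives the functional code $C_L(\Delta,G)$. This article is about
the minimum distance $d^\bot$ of its dual, when $q$ is fixed and the length
goes to infinity.

In \cite{cou}, Couvreur bounds the weight of a dual codeword from below by
$X.(G-K_S-X)$, where $X$ is a suitable curve through its support. His
examples suggest that duals are good when the Picard number is small, as
Zarzar \cite{zar} had observed for the functional codes themselves. These
examples have bounded length over a given field. The results of
\cite{cou2}, valid in any dimension, concern weights up to about $3m$ for
$G$ equal to $m$ times a hyperplane section. The asymptotic study of codes
on surfaces was proposed by Couvreur, Lebacque and Perret \cite{clp}, and
Maeda \cite{mae} has obtained good functional codes from Siegel modular
varieties. Those results are about the functional codes rather than their
duals. For tensor products of codes on curves, evaluated on a full grid, the
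dual has small minimum distance and one studies its product expansion instead
(see \cite{dh}).

We show that the principle of Zarzar and Couvreur survives in the limit. Let
$q=r^2$. Theorem \ref{picard} gives a tower of surfaces $S$ with geometric
Picard number $2$ and with $\sharp S(\F_q)/\chi(\OO_S)\to(r-1)^2$. They are
products of two optimal curves, one ordinary and the other of $p$--rank
zero. They carry an ample class $H$ with $H^2\to\infty$ such that every
irreducible curve $B$ other than a fibre satisfies
\[
H.B\geq\gamma H^2,\qquad\text{where}\quad\gamma:=\frac{q-r}{q+1}.
\]
For $G\sim K_S+tH$, Theorem \ref{bound} then gives
\[
d^\bot\geq\gamma(t-\gamma)H^2
\]
for every set $\Delta$ with at most $(t-1)H.\Phi$ points on each fibre
$\Phi$. Theorem \ref{impr} improves this, for random $\Delta$, to about half
the redundancy of the dual code.

The scope of these results is limited. They do not improve the
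Tsfasman--Vl\u{a}du\c{t}--Zink bound, and we do not reach Picard number $1$.
Moreover, one can always get a good code on a surface by choosing all the
points on a good curve. What is new here is a bound, linear in the length,
which requires nothing of the points except a count on fibres. It fails for
the product of an optimal curve with itself.

The proofs use Reider's method \cite{rei}. It requires Bogomolov's
inequality, which is false on some surfaces in characteristic $p$ but was
proved on products of curves by Sun \cite{sun}. We include a short proof of
the case we need.

\subsection*{Contents}
Sections \ref{nota} and \ref{prere} fix the notations and collect the
results we quote. Two questions are asked in Section \ref{stat}. Section
\ref{tools} provides two towers of curves and the key tool, Proposition
\ref{key}. The questions are answered in Sections \ref{secpic} and
\ref{secdist}. Section \ref{exam} gives good families and shows that the
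bound is nearly sharp and that its hypotheses are needed.

\section{Notations}\label{nota}

\subsection{About codes}
Throughout, $r$ is a power of the prime $p$ and $q=r^2$. An $[n,k,d]$ code
has \emph{rate} $k/n$ and \emph{relative distance} $d/n$. A family is
\emph{asymptotically good} if $n\to\infty$ and both ratios stay bounded away
from $0$.

The code $C_L(\Delta,G)$ is the image of $H^0(S,\OO(G))\to\F_q^\Delta$,
after choosing a trivialisation of $\OO(G)$ at each point of $\Delta$. This
choice does not affect weights. A word $c$ has support
$\supp(c)\subseteq\Delta$ and weight $w(c)$. We write $d^\bot$ for the
minimum distance of $C_L(\Delta,G)^\bot$.

\subsection{About products of curves}
Divisors are defined over $\F_q$. The letters $Y,Y'$ denote smooth projective
geometrically connected curves having rational points, with genera $g,g'$
and Jacobians $J,J'$. On $S=Y\times Y'$, let $E$ and $F$ be the numerical
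classes of $\{P\}\times Y'$ and $Y\times\{Q\}$ for rational points $P,Q$.
Thus $E^2=F^2=0$ and $E.F=1$. Numerical equivalence is written $\equiv$. An
effective divisor is \emph{fibral} if each of its components is a fibre of
one of the two projections over a closed point.

\section{Prerequisites}\label{prere}

\subsection{Curves}
If $Y$ has a nonconstant function of degree at most $a$, then
\begin{equation}\label{gon}
\sharp Y(\F_q)\leq(q+1)a .
\end{equation}
The Drinfeld--Vl\u{a}du\c{t} bound states that
$\limsup\sharp Y(\F_q)/g\leq r-1$ as $g\to\infty$ (see \cite{sti}).

Let $Y\to Y_0$ be a Galois cover whose group is a $p$--group of order $N$.
The Deuring--Shafarevich formula \cite{sub} relates the $p$--ranks
$\sigma,\sigma_0$ of the two curves:
\[
\sigma-1=N(\sigma_0-1)+\sum_{P\in Y(\overline{\F}_q)}(e_P-1).
\]
Finally, over $\F_q$ as well as over $\overline{\F}_q$, the theory of
correspondences gives
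\begin{equation}\label{corr}
\Pic(Y\times Y')\cong\Pic(Y)\oplus\Pic(Y')\oplus\Hom(J,J').
\end{equation}

\subsection{Vector bundles}
On a curve, semistability is invariant under extension of the base field and
is open in families (see \cite{hl}). We also use the following criterion.

\begin{thm}[Faltings \cite{fal}, see also \cite{ses}]\label{faltings}
Let $W$ be a semistable vector bundle on a smooth projective curve over an
algebraically closed field. There is a nonzero vector bundle $V$ with
$H^0(W\otimes V)=H^1(W\otimes V)=0$.
\end{thm}

\section{Statement of the problems}\label{stat}

Any $G.B+2$ points of $\Delta$ on an irreducible curve $B$ support a nonzero
dual codeword. Curves of small degree are therefore the first obstacle to a
large dual distance. In a tower, new curves may appear at each level, for
example as components of the inverse image of a curve of the base.

\begin{question}\label{q1}
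Is there a tower of surfaces over a fixed finite field, with a number of
rational points proportional to the degree, in which the Picard number is
bounded and all the curves of small degree are known?
\end{question}

\begin{question}\label{q2}
In such a tower, does a bound of the form $X.(G-K_S-X)$ give a dual distance
proportional to the length?
\end{question}

Theorem \ref{picard} answers the first question. Theorems \ref{bound} and
\ref{impr} answer the second one.

\section{The main tools}\label{tools}

\subsection{An ordinary tower}
The first tower is that of Garcia and Stichtenoth. Its $p$--rank was computed
by Bassa and Beelen.

\begin{prop}[\cite{gs}, \cite{bb}]\label{ord}
Set $\Omega:=\{\alpha\in\F_q:\alpha^r+\alpha\neq0\}$, a set of $q-r$
elements. There is a tower of ordinary curves $Y'$ with functions
$v:Y'\to\PP^1$ of degrees $m'=1,r,r^2,\ldots$ such that $g'\leq rm'$ and
every point of $\Omega$ splits completely.
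\end{prop}

\begin{proof}
Take the tower $x_{j+1}^r+x_{j+1}=x_j^r/(x_j^{r-1}+1)$ and $v=x_1$. The genus
and the splitting are given in \cite{gs}. It is also shown there that each
step is Galois of degree $r$, and that each ramified place is totally
ramified with different exponent $2(r-1)$. By the Hurwitz and
Deuring--Shafarevich formulas, the genus and the $p$--rank then satisfy the
same recursion.
\end{proof}

\subsection{A tower of $p$--rank zero}
Towers of small $p$--rank are studied in \cite{ast}. We need the $p$--rank to
vanish, so we give a self-contained construction of this auxiliary tower. It
uses a Lang equation in a twisted power series ring, as in the
$\infty$--adic representation of a Drinfeld module (see \cite{zyw}). Bounding
ramification by perturbing the equations is an idea that goes back to Krasner
and Fontaine \cite{fon}.

\begin{prop}\label{zero}
There is a tower of curves $Y$ of $p$--rank $0$ with functions $u:Y\to\PP^1$
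of degrees $m\to\infty$ such that every point of $\F_q$ splits completely and
\[
g-1\leq\frac{qm}{r-1}\leq(r+2)m .
\]
\end{prop}

\begin{proof}
In a separable closure of $k_0:=\F_q(x)$, set $y_0:=1$ and choose
$y_1,y_2,\ldots$ with
\begin{equation}\label{rec}
y_j^q-y_j=x\,y_{j-1}^r .
\end{equation}
Fix $i\geq1$. Let $Y$ be the curve with function field
$k:=k_0(y_1,\ldots,y_i)$ and set $u:=y_1$. Since $x=u^q-u$, the degree
$e:=[k:k_0]$ equals $qm$.

\medbreak\noindent\textbf{Step 1. The Galois group.}
Work with twisted polynomials in $\Pi$ modulo $\Pi^{i+1}$, where
$\Pi z=z^r\Pi$. Raising the coefficients to the $q$--th power is a ring
endomorphism $\phi$. For $\mathbf y:=\sum y_j\Pi^j$, the system (\ref{rec})
reads $\phi(\mathbf y)=(1+x\Pi)\mathbf y$. If $\mathbf y'$ is another
solution, then $\mathbf y^{-1}\mathbf y'$ is fixed by $\phi$. It thus lies in
the $p$--group $U:=1+\F_q\Pi+\cdots+\F_q\Pi^i$. Hence $k/k_0$ is Galois, and
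$\tau\mapsto\mathbf y^{-1}\tau(\mathbf y)$ embeds its group in $U$.

\medbreak\noindent\textbf{Step 2. Splitting and $p$--rank.}
The equations (\ref{rec}) define a finite \'etale cover of the affine
$x$--line, whose fibre over $0$ consists of rational points. The ring
$\mathcal R:=\F_q[x,y_1,\ldots,y_i]$ corresponds to one of its connected
components. So $\mathcal R$ is the integral closure of $\F_q[x]$ in $k$, it
is \'etale over $\F_q[x]$, and $x=0$ splits completely. This gives the
assertion on $u$ and shows that $Y$ is geometrically connected.

If an inertia group above $\infty$ were proper, it would lie in a normal
subgroup of index $p$. This would give a nontrivial geometrically connected
\'etale cover of $\PP^1$. Hence $\infty$ is totally ramified, and the
Deuring--Shafarevich formula shows that the $p$--rank is $0$.

\medbreak\noindent\textbf{Step 3. The degree.}
Let $v_\infty$ be the normalised valuation of $k$ above $\infty$. Set
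$\delta(z):=-v_\infty(z)/e$, so that $\delta(x)=1$. From (\ref{rec}),
\[
\delta(y_j)=r^{-2}+r^{-3}+\cdots+r^{-j-1}<\frac1{r(r-1)} .
\]
The denominator of $\delta(y_i)$ is $r^{i+1}$. Thus $e\geq r^{i+1}$ and
$m\to\infty$.

\medbreak\noindent\textbf{Step 4. Taylor expansions.}
By \'etaleness there is a unique $\F_q$--algebra homomorphism
$T:\mathcal R\to k[[s]]$ with $T(x)=x+s$ and $T(z)\equiv z\bmod s$. The
coefficient of $s$ in $T(z)$ is $dz/dx$. Let $\mathcal A$ be the ring of
series $f=\sum f_ns^n$ such that $\delta(f_n)-2n/(r-1)\to-\infty$, and set
\[
\|f\|:=\max_n\Big(\delta(f_n)-\frac{2n}{r-1}\Big).
\]
By Gauss's lemma, $-\|\cdot\|$ is a valuation on $\mathcal A$.

We claim that $z_j:=T(y_j)-y_j$ lies in $\mathcal A$ and that
$\|z_j\|\leq-1/(r-1)$. This is clear for $z_0=0$. For $j\geq1$ we have
\[
z_j^q-z_j=f,\qquad\text{where}\quad f:=s\,y_{j-1}^r+(x+s)z_{j-1}^r .
\]
By Step 3 and induction,
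\[
\|f\|\leq\max\Big(-\frac2{r-1}+\frac1{r-1},\ 1-\frac r{r-1}\Big)
=-\frac1{r-1}.
\]
As $z_j$ has no constant term, $z_j=-(f+f^q+f^{q^2}+\cdots)$, and the claim
follows.

Thus $z\mapsto-\|T(z)\|$ extends to a valuation of $k$, trivial on $\F_q$,
with value $-1$ at $x$. There is only one such valuation, so
$\|T(z)\|=\delta(z)$. Looking at the coefficient of $s$, we get
\begin{equation}\label{cauchy}
\delta(dz/dx)\leq\delta(z)+\frac2{r-1}\qquad\text{for all }z\in\mathcal R .
\end{equation}

\medbreak\noindent\textbf{Step 5. The genus.}
By Riemann--Roch, some $z\in\mathcal R$ has $v_\infty(z)$ prime to $p$. Then
$v_\infty(dz)=v_\infty(z)-1$, and (\ref{cauchy}) becomes
$v_\infty(dx)\leq2e/(r-1)-1$. The form $dx$ has no other zero or pole, so
$v_\infty(dx)=2g-2$.
\end{proof}

\subsection{An instability criterion}
The next lemma is a case of Sun's theorem \cite{sun}. We derive it from
Theorem \ref{faltings}.

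\begin{lem}\label{unstable}
Let $\EE$ be a vector bundle of rank $2$ on $S=Y\times Y'$ with
$c_1(\EE)=L\equiv lE+l'F$ and $c_2(\EE)=w<L^2/4$. Then $\EE$ has a saturated
invertible subsheaf $\OO(A)$, defined over $\F_q$, with $(2A-L).F>0$.
\end{lem}

\begin{proof}
If $\EE$ is unstable on the generic fibre of $S\to Y'$, saturate a
destabilising subsheaf. Assume it is not. Then, over $\overline{\F}_q$, it is
semistable on some fibre $Y\times\{Q\}$. Let $V$ be the bundle on $Y$ given by
Theorem \ref{faltings} for this restriction, and let $\rho$ be its rank. We
also write $V$ for its pullback to $S$.

The bundle $\EE\otimes V$ has no cohomology on the fibres near $Q$. Its direct
image on $Y'$ is torsion free of rank $0$, hence zero, and its first higher
direct image is torsion. Therefore $\chi(\EE\otimes V)\leq0$.

Set $\mu:=\chi(Y,V)/\rho$. The vanishing on the fibre gives $l+2\mu=0$. By
Riemann--Roch, $\chi(\EE\otimes V)$ is the degree $2$ part of
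\[
\rho\,\big(2+L+(ll'-w)\big)\,(1+\mu E)\,\big(1+(1-g')F\big).
\]
This part equals $\rho(ll'-w+\mu l')=\rho(L^2/4-w)$, which is positive. We
have reached a contradiction.
\end{proof}

\subsection{The key tool}
In \cite{cou}, the curve through the support of a codeword is chosen in
advance and must satisfy a vanishing condition. Following Reider, we let the
codeword produce the curve.

\begin{prop}\label{key}
Assume that $\Hom(J,J')=0$. Let $H$ be ample on $S=Y\times Y'$, let $t\geq1$
and $G\sim K_S+tH$. Let $c\in C_L(\Delta,G)^\bot$ be nonzero with
$w(c)<t^2H^2/4$. Then $\supp(c)$ lies on an effective divisor $B$ such that
$\lambda:=H.B/H^2$ satisfies
\[
0<\lambda<t/2\qquad\text{and}\qquad
w(c)\geq B.(G-K_S-B)\geq\lambda(t-\lambda)H^2 .
\]
\end{prop}

\begin{proof}
Set $L:=tH$, $Z:=\supp(c)$ and $w:=w(c)$. By (\ref{corr}), every divisor is
numerically a combination of $E$ and $F$.

\medbreak\noindent\textbf{Step 1. The bundle.}
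By Serre duality, the exact sequence
\[
\Ext^1(\II_Z(L),\OO)\to\Ext^2(\OO_Z(L),\OO)\to\Ext^2(\OO(L),\OO)
\]
is dual to $H^0(\OO(G))\to H^0(\OO_Z(G))\to H^1(\II_Z(G))$. The word $c$ is an
element of the middle term which maps to zero. It therefore comes from an
extension
\[
0\to\OO\to\EE\to\II_Z(L)\to0
\]
over $\F_q$. Since $c$ is nonzero at each point of $Z$, this class generates
the local $\Ext^1$ at each of them. By Serre's criterion (\cite{hl}, \S5.1),
$\EE$ is locally free. Its Chern classes are $L$ and $w$.

\medbreak\noindent\textbf{Step 2. The divisor.}
Lemma \ref{unstable} gives an exact sequence
\[
0\to\OO(A)\to\EE\to\II_W(L-A)\to0
\]
with $W$ finite and $(2A-L).F>0$. Hence $w\geq A.(L-A)$, and so
$(2A-L)^2\geq L^2-4w>0$. It follows that both coefficients of $2A-L$ in the
basis $E,F$ are positive. In particular $A$ is ample, and $\OO(A)$ has no
nonzero map to $\OO$. The composite $\OO(A)\to\II_Z(L)$ is thus nonzero. It
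defines an effective divisor $B\sim L-A$ containing $Z$, and $w\geq B.(L-B)$.

\medbreak\noindent\textbf{Step 3. The inequalities.}
We have $\lambda>0$ because $B\neq0$, and $\lambda<t/2$ because $L-2B$ is
ample. The Hodge index theorem gives $B^2\leq\lambda^2H^2$. Hence
$B.(L-B)\geq\lambda(t-\lambda)H^2$.
\end{proof}

\section{A tower of surfaces with Picard number two}\label{secpic}

\subsection{Context}\label{context}
For each curve $Y$ of Proposition \ref{zero}, let $Y'$ be the curve of
Proposition \ref{ord} with $m\leq m'<rm$. The surfaces $S:=Y\times Y'$ form a
tower. The map $(u,v):S\to\PP^1\times\PP^1$ is finite of degree $\nu:=mm'$.
Let $H$ be the pullback of the hyperplane class of this quadric. It is ample,
and
\begin{equation}\label{inv}
H\equiv mE+m'F,\qquad H^2=2\nu,\qquad K_S.H\leq(4r+4)\nu .
\end{equation}
The grid $\Sigma:=u^{-1}(\F_q)\times v^{-1}(\Omega)$ consists of $q(q-r)\nu$
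rational points. Recall that $\gamma=(q-r)/(q+1)$.

\subsection{The statement}

\begin{thm}\label{picard}
The tower of \ref{context} has the following properties.
\begin{enumerate}[(i)]
\item Every $S$ has Picard number $2$ over $\overline{\F}_q$.
\item The ratio $\sharp S(\F_q)/\chi(\OO_S)$ tends to $(r-1)^2$.
\item Every effective divisor $B$ which is not fibral satisfies
$H.B\geq\gamma H^2$.
\end{enumerate}
\end{thm}

\begin{proof}
Over $\overline{\F}_q$, the image of a homomorphism $J\to J'$ has $p$--rank
$0$, being a quotient of $J$. It is also ordinary, being a subvariety of $J'$.
It is therefore zero, and (i) follows from (\ref{corr}).

By Propositions \ref{ord} and \ref{zero}, both towers of curves attain the
Drinfeld--Vl\u{a}du\c{t} bound. Since $\chi(\OO_S)=(g-1)(g'-1)$, we get (ii).

For (iii), use (\ref{corr}) to write $\OO(B)\cong M\boxtimes M'$, where $M$
and $M'$ are line bundles over $\F_q$ on $Y$ and $Y'$, of degrees $a$ and $b$.
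Then
\[
H^0(S,\OO(B))=H^0(Y,M)\otimes H^0(Y',M').
\]
If one of the factors has dimension $1$, the equation of $B$ is a pure tensor
and $B$ is fibral. So both have dimension at least $2$, and $Y,Y'$ have
nonconstant functions of degrees at most $a,b$. By (\ref{gon}),
$a\geq\gamma m$ and $b\geq\gamma m'$. Hence $H.B=am'+bm\geq2\gamma\nu$.
\end{proof}

\section{Minimum distance of the dual}\label{secdist}

We stay in the context of \ref{context}, with $G\sim K_S+tH$ for an integer
$t\geq2$. By the K\"unneth formula,
\begin{equation}\label{dim}
h^0(S,\OO(G))=(g-1+tm)(g'-1+tm')\leq(t+r+2)(t+r)\nu .
\end{equation}

\subsection{The statement}

\begin{defn}
A set of rational points is \emph{$t$--sparse} if it has at most
$(t-1)H.\Phi$ points on each fibre $\Phi$ of either projection.
\end{defn}

\begin{thm}[Lower bound for $d^\bot$]\label{bound}
Let $\Delta$ be any set of rational points of $S$. A nonzero word of
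$C_L(\Delta,G)^\bot$ whose support is $t$--sparse has weight at least
$\gamma(t-\gamma)H^2$. In particular, if $\Delta$ is $t$--sparse, then
\[
d^\bot\geq2\gamma(t-\gamma)\,\nu .
\]
\end{thm}

\begin{proof}
Let $c$ be such a word. Since $\gamma(t-\gamma)\leq t^2/4$, we may assume that
$w(c)<t^2H^2/4$. Take $B$ and $\lambda$ as in Proposition \ref{key}. If $B$ is
not fibral, then $\lambda\geq\gamma$ by Theorem \ref{picard}. If $B$ is
fibral, counting the points of $\supp(c)$ fibre by fibre gives
\[
\lambda(t-\lambda)H^2\leq w(c)\leq(t-1)H.B=\lambda(t-1)H^2,
\]
so $\lambda\geq1$. In both cases $\gamma\leq\lambda<t/2$. The result follows
because $\lambda(t-\lambda)$ is increasing on $[0,t/2]$.
\end{proof}

\begin{rem}
For an elliptic quadric and $G\sim K_S+tH$, the bound of \cite{cou} reads
$d^\bot\geq2(t-1)$. Ours is at least $\gamma\nu$ times this, and
$\gamma\to1$ as $q\to\infty$.
\end{rem}

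\subsection{The improvement for random points}
Couvreur improves his bound by discarding the curves with too few rational
points. In our tower there are few enough divisors for a random choice of
$\Delta$ to have the same effect.

\begin{thm}\label{impr}
Fix $R\in(0,1)$ and $\varepsilon>0$, and let $q$ be a large enough square. Set
$t:=\lceil r\log r\rceil$. Form $\Delta$ by keeping each point of $\Sigma$
independently with probability $\theta:=t^2/((1-R)q^2)$. With probability
tending to $1$ along the tower:
\begin{enumerate}[(i)]
\item $C_L(\Delta,G)^\bot$ has rate at least $R-\varepsilon$ and relative
distance at least $(1-R)/2-\varepsilon$;
\item each nonzero section of $\OO(G)$ vanishes on a fraction at most
$2(1-R)+\varepsilon$ of $\Delta$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a small $\eta>0$. The terms $o(1)$ tend to $0$ as $q\to\infty$, uniformly
along the tower. The constants in $O(\cdot)$ may depend on $q$. By
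(\ref{inv}) and (\ref{dim}),
\[
h^0(\OO(G))=(1+o(1))t^2\nu,\qquad tH.G=(2+o(1))t^2\nu .
\]
With probability tending to $1$, we have
$\sharp\Delta=(1+o(1))t^2\nu/(1-R)$. This gives the bound on the rate.

\medbreak\noindent\textbf{Step 1. One divisor.}
An effective divisor $B$ contains at most $qH.B$ points of $\Sigma$. This is
clear for a fibre. For any other irreducible curve, intersect it with the
$qm$ fibres of class $E$ which cover $\Sigma$.

Call $B$ \emph{$\kappa$--rich} if it contains at least $\kappa tH.B$ points of
$\Delta$. Since $\theta q/t=q^{-1/2+o(1)}$, the binomial tail bound gives, for
fixed $\kappa>0$,
\begin{equation}\label{tail}
\Pr(B\text{ is $\kappa$--rich})\leq
\Big(\frac{3\theta q}{\kappa t}\Big)^{\kappa tH.B}
=q^{-(\kappa/2-o(1))\,tH.B}.
\end{equation}

\medbreak\noindent\textbf{Step 2. All the divisors.}
Take $\kappa:=1/2+\eta$. We claim that, with probability tending to $1$, no
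nonzero effective divisor with $H.B\leq t\nu$ is $\kappa$--rich.

Only $O(m)$ fibres meet $\Sigma$, and each has degree at least $m$. By
(\ref{tail}), with probability tending to $1$ none of them is rich, and then
no fibral divisor is rich.

Now consider the non-fibral divisors of class $aE+bF$. There are $O(m^2)$
classes to consider, all with $a,b=O(m)$ and
\[
ab\leq\frac{(H.B)^2}{4\nu}\leq\frac{tH.B}4 .
\]
By the proof of Theorem \ref{picard}, the number of effective divisors in such
a class is at most
\[
\sharp J(\F_q)\cdot\sharp J'(\F_q)\cdot q^{(a+1)(b+1)}\leq q^{tH.B/4+O(m)} .
\]
For large $q$, the probability that one of them is rich is thus at most
$q^{-\eta tH.B/4+O(m)}$. Theorem \ref{picard} gives $H.B\geq2\gamma m^2$, and
the claim follows.

\medbreak\noindent\textbf{Step 3. Proof of (i).}
Let $c\neq0$ be a dual codeword of weight less than $t^2H^2/4$. The divisor $B$
of Proposition \ref{key} satisfies $H.B<t\nu$, so it is not rich. Hence
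$\lambda(t-\lambda)\leq\kappa t\lambda$, that is $\lambda\geq(1-\kappa)t$.
It follows that every nonzero dual codeword has weight at least
\[
\kappa(1-\kappa)t^2H^2=(1/2-2\eta^2)\,t^2\nu .
\]
Dividing by $\sharp\Delta$ gives (i) when $\eta$ is small.

\medbreak\noindent\textbf{Step 4. Proof of (ii).}
Apply (\ref{tail}) with $\kappa=1+\eta$ to the $q^{(1+o(1))t^2\nu}$ members of
$|G|$. With probability tending to $1$, each of them contains at most
$(2+2\eta+o(1))t^2\nu$ points of $\Delta$.
\end{proof}

\section{Examples}\label{exam}

\subsection{Good families}
Let $\Lambda\subseteq\F_q$ have $t-1$ elements. The set
\[
\Delta_\Lambda:=\{(P,Q)\in\Sigma:\ u(P)-v(Q)\in\Lambda\}
\]
is $t$--sparse and has $(t-1)(q-r)\nu$ points. There are many other sets with
these two properties, since sparsity is only a bound on the degrees of a
bipartite graph with vertex classes $Y(\F_q)$ and $Y'(\F_q)$.

\begin{cor}
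Let $q=r^2\geq49$ and $t=r+2$. On each surface of the tower, choose any
$t$--sparse set $\Delta$ of $(t-1)(q-r)\nu$ points. The codes
$C_L(\Delta,G)^\bot$ are asymptotically good, with
\[
\text{rate}\ \geq\ 1-\frac{4(r+2)}{r(r-1)}
\qquad\text{and}\qquad
\text{relative distance}\ \geq\ \frac2{q+1}.
\]
\end{cor}

\begin{proof}
Divide (\ref{dim}) and the bound of Theorem \ref{bound} by the length, and use
$t-\gamma\geq t-1$. The bound on the rate is positive for $r\geq7$.
\end{proof}

\subsection{Sharpness}
Assume that $r\geq3$, so that $\gamma>1/2$. For $\alpha\in\Lambda$, the curve
$u-v=\alpha$ has class $H$ and contains no fibre. By Theorem \ref{picard}, it
is irreducible over $\F_q$. It contains $(q-r)\nu$ points of $\Delta_\Lambda$,
while $G.H\leq(2t+4r+4)\nu$.

Suppose that $2t+5r+6\leq q$. A section which is nonzero at some point of
$\Delta_\Lambda$ has at most $G.H$ zeros on the curve through that point. So
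$C_L(\Delta_\Lambda,G)$ has minimum distance at least $(q-5r-4-2t)\nu$.
Moreover, any $G.H+2$ of the points on one curve support a dual codeword, so
\[
2\gamma(t-\gamma)\nu\ \leq\ d^\bot\ \leq\ (2t+4r+4)\nu+2 .
\]
The ratio of these two bounds tends to $1$ when $r$ and $t/r$ go to infinity.

\subsection{The hypotheses are needed}
Some condition on fibres is necessary. Any $g+tm$ points on a fibre
$Y\times\{Q\}$ support a dual codeword, whose weight is $O(\sqrt\nu)$.

The choice of two unrelated curves matters as well. Consider $Y\times Y$, with
$H$ pulled back by $(u,u)$, and assume that $2t+4r+10\leq q$. The diagonal
contains at least $qm$ rational points, and they form a $t$--sparse set. Any
$4g-2+2tm$ of them support a dual codeword, of weight $O(\sqrt{H^2})$. So
Theorem \ref{bound} fails on this surface.

\subsection{Comment and conclusion}
The Picard number enters twice. Combined with the abundance of rational
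points, it excludes the non-fibral curves of small degree, which gives Theorem
\ref{bound}. It also bounds the number of curves of a given degree, which
gives Theorem \ref{impr}.

The fibres play the part of the lines on a hyperbolic quadric. In \cite{cou},
those lines are avoided by passing to the elliptic quadric, where Frobenius
exchanges the two rulings. This twist is not available here, since our two
curves are not isomorphic. We leave open whether a tower of smooth surfaces
over a fixed finite field can have a number of rational points proportional to
its degree and Picard number $1$ at every level.

\end{document}
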